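# The impact parameter profile of proton-proton scattering in constituent models to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract**

We ask whether multiple scattering of constituents can make central proton-proton collisions more transparent than non-central ones. For a wide class of absorptive models without centre-of-mass recoil we prove that it cannot: the complete Glauber amplitude is a non-increasing function of the impact parameter $b$ at every energy. The class allows any number of constituents, attractive correlations, event-by-event fluctuations and branching parton cascades. For the Gaussian three-quark model with recoil we find a symmetry that exchanges $3b$ with a quark-quark distance. It gives an exact sum rule for the mean central slope, which is negative at all energies. We also derive two-sided bounds on this amplitude. With the Bondarenko–Levin parameters at $\sqrt s=15$ TeV they give $A(0)>0.873$ and $A(2\ \mathrm{GeV}^{-1})<0.870$. The reported rise from $b=0$ to a maximum at $2\ \mathrm{GeV}^{-1}$ is therefore absent from the exact amplitude.

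## 1 Introduction

Any choice of degrees of freedom for soft high energy scattering has to explain the shape of the amplitude in impact parameter. In the Constituent Quark Model (CQM) this shape comes from the Glauber series [2] for the nine quark pairs. Bondarenko and Levin [1] wrote out this series with an eikonal quark-quark amplitude and fitted it to the data. Their numerical amplitude had, at high energy, a minimum at $b=0$ and a maximum at $b\approx2\ \mathrm{GeV}^{-1}$. They attributed this to the overlap of the parton clouds of different quarks. Series of the same type were later applied to the LHC data [3].

A central depletion of the inelastic profile is now called hollowness. It has been reported at 13 TeV [4], although its extraction depends on the phase of the amplitude [5]. We therefore need to know which microscopic models can produce it.

Two restrictions are known. Ruiz Arriola and Broniowski [6] argued that a folding of the densities of identical hadrons, that is, single scattering, has a local maximum at the origin. Albacete and Soto-Ontoso [7] studied three hot spots with recoil and a Gaussian pair amplitude. They obtained hollowness with a repulsive core, and reported that without the core the curvature at $b=0$ is always negative. Both restrictions concern only the neighbourhood of $b=0$. The first omits rescattering, and the second fixes the number of constituents and the form of their interaction.

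Our main result holds for all $b$, all orders of rescattering, any number of constituents and any absorptive pair amplitude that decreases with distance. It assumes decreasing densities and no recoil. The model of Ref. [1] has recoil, so we treat it separately by two other exact methods.

Section 2 defines the models and Section 3 proves the monotonicity theorem. In Section 4 we derive the symmetry and the sum rule. In Section 5 we bound the amplitude and apply the bounds at the LHC energy. The Conclusion states what remains open, and the Appendices contain the arithmetic.

## 2 Proton-proton scattering in constituent models

### 2.1 Quark-quark amplitude

Two constituents at transverse distance $z$ scatter with amplitude $P(z)=1-\eta(z)$. We call the interaction *absorptive* if $0\le\eta\le1$ and $\eta$ is a non-decreasing function of $|z|$. This includes grey discs, black discs and Gaussian amplitudes. It also includes the eikonal of Ref. [1],

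$$\eta(z)=e^{-\phi(z)},\qquad \phi(z)=\lambda\,e^{-z^2/R^2},\tag{1}$$

$$\lambda=\frac{\sigma_0e^{\Delta Y}}{2\pi R^2},\qquad R^2=8R_Q^2+4\alpha'_PY,\qquad Y=\ln\frac{s}{1\ \mathrm{GeV}^2}.\tag{2}$$

The fitted values are $\Delta=0.118$, $\sigma_0=6.3\ \mathrm{GeV}^{-2}$, $R_Q^2=0.16\ \mathrm{GeV}^{-2}$ and $\alpha'_P=0.08\ \mathrm{GeV}^{-2}$.

### 2.2 Models of the proton

The proton of Ref. [1] has the transverse density

$$|\Psi|^2\propto\delta^2(x_1+x_2+x_3)\,e^{-\alpha(x_1^2+x_2^2+x_3^2)},\qquad\alpha=0.06\ \mathrm{GeV}^2.\tag{3}$$

By *recoil* we mean the constraint imposed by the delta function.

Without recoil we allow any normalized density of the form

$$D(x_1,\dots,x_N)=\prod_if_i(|x_i|)\prod_{i<k}g_{ik}(|x_i-x_k|),\tag{4}$$

where all $f_i$ and $g_{ik}$ are non-negative and non-increasing. Independent hot spots have $g_{ik}=1$. A decreasing $g_{ik}$ describes attraction, as in a diquark.

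### 2.3 The elastic amplitude

Let $x_i$ and $y_j$ be the positions in the two protons, and let $\langle\cdots\rangle$ be the average over them. The elastic amplitude, with the factor $i$ removed, is

$$A(b)=1-S(b),\qquad S(b)=\Big\langle\prod_{i,j}\eta_{ij}(z_{ij})\Big\rangle,\qquad z_{ij}=b+x_i-y_j.\tag{5}$$

It depends only on $|b|$. The inelastic profile is $G_{in}=1-|S|^2$.

For the density (3), expanding Eq. (5) in powers of $P$ gives the alternating series of Ref. [1]. For $P\equiv1$ each term must reduce to the number of its diagrams. The third term of $A_{3pairs}$ in Appendix B of Ref. [1] gives $12\alpha/\pi$ instead of 6; its prefactor should be $9\alpha^2/(2\pi^2)$. We cannot tell whether this entered the numerical work there, which also omitted the terms with eight and nine pairs. We use Eq. (5) directly.

## 3 Behaviour of the amplitude without recoil

### 3.1 Monotonicity

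**Theorem 1.** *Let the two protons have densities $D$ and $D'$ of the form (4), with $N$ and $N'$ constituents. Let every $\eta_{ij}$ be absorptive. Then $A(b)\ge A(b')$ whenever $0\le b<b'$.*

The idea is to reflect each constituent separately in a line, which turns Eq. (5) into a ferromagnetic Ising model. Such reflections are familiar from lattice spin systems [9] and from rearrangement inequalities [10]. The last step is the expansion behind Griffiths' first inequality [8].

*Proof.* Put the centre of the first proton at the origin. Put the centre of the second at $c=be$ or at $c'=b'e$, where $e$ is a unit vector. In this proof $y_j$ is measured from the origin, so that

$$S(b)=\int dx\,dy\;D(x)\,D'(y-c)\prod_{i,j}\eta_{ij}(x_i-y_j),$$

and likewise for $b'$.

Let $\theta$ be the reflection in the line $x\cdot e=(b+b')/2$. The origin and $c$ lie in one open half-plane $H$, and $c'=\theta c$ lies in the other, $H'$. If $u$ and $v$ are on the same side, at distances $d_u$ and $d_v$ from the line, then

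$$|u-\theta v|^2-|u-v|^2=4d_ud_v>0.\tag{6}$$

Describe $x_i$ by a point $u_i\in H$ and a spin $\sigma_i$, with $x_i=u_i$ for $\sigma_i=1$ and $x_i=\theta u_i$ for $\sigma_i=-1$. Describe $y_j$ in the same way by a point $v_j\in H'$ and a spin $\tau_j$. The integral over $x,y$ becomes an integral over $u,v$ and a sum over the spins.

At fixed $u,v$ each factor of the integrand takes at most two values. By Eq. (6) and the monotonicity assumptions,

$$
\begin{aligned}
f_i&=a+h\,\sigma_i,&\qquad g_{ik}&=a+h\,\sigma_i\sigma_k,\\
\eta_{ij}&=a+h\,\sigma_i\tau_j,& g'_{jl}&=a+h\,\tau_j\tau_l,\\
f'_j(|y_j-c'|)&=a+h\,\tau_j,& f'_j(|y_j-c|)&=a-h\,\tau_j.
\end{aligned}\tag{7}
$$

Each factor has its own coefficients, and all satisfy $a\ge h\ge0$. For $\eta_{ij}$ the reason is that $\sigma_i\tau_j=1$ puts the two points on opposite sides of the line, where they are farther apart and $\eta_{ij}$ is at least as large. The two expressions in the last line have the same $a$ and $h$, because $|y-c|=|\theta y-c'|$.

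Now multiply out the product. A term is labelled by the set $\Gamma$ of factors from which $h$ is taken. Its spin sum is $2^{N+N'}$ if every spin occurs an even number of times, and zero otherwise. The corresponding terms of $S(b)$ and $S(b')$ differ only by one minus sign for each $f'_j$ in $\Gamma$. Hence

$$A(b)-A(b')=2^{N+N'+1}\int du\,dv\;{\sum_\Gamma}'\;\prod_{\ell\in\Gamma}h_\ell\prod_{\ell\notin\Gamma}a_\ell.\tag{8}$$

The sum runs over the sets in which every spin occurs an even number of times and the number of factors $f'_j$ is odd. All terms are non-negative. ∎

The inequality is strict if all factors are positive and, for some $i,j$, the functions $f_i$, $\eta_{ij}$ and $f'_j$ are strictly monotonic. Indeed, $\Gamma=\{f_i,\eta_{ij},f'_j\}$ then gives a positive term.

The strength and range of the interaction never entered the proof. Thus the overlap of parton clouds, however strong, cannot by itself produce a central minimum.

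### 3.2 Fluctuations and parton cascades

The inequality of Theorem 1 is linear in $A$. It therefore survives any $b$-independent average over $N$, $N'$, $f$, $g$ and $\eta$. The number, size and strength of the hot spots, and the size of the proton, may all fluctuate.

This also covers cascades. Suppose that each constituent starts a cascade in which partons split at rates independent of position and diffuse independently between splittings. Fix the branching history. The joint density of all branching points and end points is then the initial density times one propagator for each link.

Gaussian propagators, or any others that decrease with distance, give a density of the form (4). We set $\eta=1$ for the branching points, apply Theorem 1, and average over histories. So the amplitude is non-increasing when two such cascades scatter through multiple exchange. This is the soft Pomeron analogue of the construction of Ref. [11], and it includes Pomeron splitting to all orders. Merging of partons inside one cascade is not included.

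### 3.3 Other unitarization schemes and hollowness

Let $\Phi=\sum_{ij}\phi_{ij}(z_{ij})$, with non-negative and radially non-increasing $\phi_{ij}$. Consider

$$A(b)=\langle\mathcal U(\Phi)\rangle,\qquad\mathcal U(\Phi)=\int_0^\infty d\nu(t)\,\big(1-e^{-t\Phi}\big),\tag{9}$$

where $\nu$ is a finite positive measure. A point mass gives the eikonal or quasi-eikonal. The choice $d\nu=4e^{-2t}dt$ gives the $U$-matrix form $2\Phi/(2+\Phi)$. Theorem 1 applies at each $t$ with $\eta_{ij}=e^{-t\phi_{ij}}$, so $A$ is again non-increasing.

The function $G_{in}=2A-A^2$ increases with $A$ for $A\le1$. Therefore **in all these models hollowness requires $A(0)>1$**, an amplitude above the black disc limit. This condition is known when a decreasing profile is assumed [6, 12]. Here the decrease is derived. In particular, if the effect reported in Ref. [4] is confirmed, it excludes every model of Sections 3.1 and 3.2, whatever its parameters.

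If the pair amplitudes have phases, Theorem 1 does not apply to $A$. It still applies to the non-diffractive profile $1-\langle\prod|\eta_{ij}|^2\rangle$, provided that the $|\eta_{ij}|$ are absorptive.

## 4 The three-quark amplitude with recoil

The delta function in Eq. (3) is not of the form (4). Without it, however, the centre of mass of the three quarks would be an independent Gaussian variable, with variance $1/(6\alpha)$ per component. So Theorem 1 shows that the smeared amplitude

$$\frac{3\alpha}{2\pi}\int d^2c\;e^{-3\alpha c^2/2}A(|b+c|)\tag{10}$$

is non-increasing. This smearing is wide enough to hide a central dip. We now obtain an exact relation that probes smaller distances.

### 4.1 A hidden symmetry

Put $r_i=b+x_i$ and $r'_j=y_j$, so that $z_{ij}=r_i-r'_j$. Add to these nine distances a tenth vector,

$$z_0=\sum_ir_i-\sum_jr'_j=3b.$$

We regard the six points up to a common translation, so $b$ is now one of the coordinates. Define

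$$d=z_{22}+z_{33}=z_{23}+z_{32}=z_0-z_{11},$$

and move the three points $r_2$, $r_3$ and $r'_1$ by $-d$. This gives

$$z_0\leftrightarrow z_{11},\qquad z_{22}\leftrightarrow-z_{33},\qquad z_{23}\leftrightarrow-z_{32},\tag{11}$$

while $z_{12}$, $z_{13}$, $z_{21}$ and $z_{31}$ are unchanged.

The map is a linear involution, so it preserves volume. It also preserves

$$\frac\alpha3\Big(z_0^2+\sum_{i,j}z_{ij}^2\Big)=6\alpha b^2+\alpha\sum_ix_i^2+\alpha\sum_jy_j^2.\tag{12}$$

Consequently the integral

$$[F]=\int d^2b\;e^{-6\alpha b^2}\langle F\rangle$$

is invariant under the substitution (11).

The ten linear forms $z_0,z_{ij}$ represent the matroid $R_{10}$, whose symmetry is well known in combinatorics [13]. We are not aware of an earlier use of it in multiple scattering theory.

### 4.2 The sum rule

**Theorem 2.** *Let both protons have the density (3). Let all pairs have the same radial function $\eta$, bounded and with a bounded continuous gradient. Then*

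$$\int_0^\infty db\;b^2e^{-6\alpha b^2}\,\eta(3b)\,A'(b)=-3\int_0^\infty db\;b^2e^{-6\alpha b^2}\,\eta'(3b)\,\big(1-A(b)\big).\tag{13}$$

*Proof.* Let $\Pi$ be the product of the eight factors $\eta(z_{ij})$ other than $\eta(z_{11})$. It is invariant under (11). The nine pairs are equivalent and $\sum z_{ij}=9b$. Therefore, at fixed $b$,

$$\nabla S=9\langle\Pi\,\nabla\eta(z_{11})\rangle,\qquad\langle z_{11}\,\eta(z_{11})\,\Pi\rangle=b\,S.$$

We use the first identity, then the symmetry, and then the second identity:

$$
\begin{aligned}
[\eta(z_0)\,b\cdot\nabla S]&=3\,[\eta(z_0)\,z_0\cdot\nabla\eta(z_{11})\,\Pi]\\
&=3\,[\eta(z_{11})\,z_{11}\cdot\nabla\eta(z_0)\,\Pi]=[S\;z_0\cdot\nabla\eta(z_0)].
\end{aligned}\tag{14}
$$

Integration over the direction of $b$ gives Eq. (13). ∎

For the eikonal (1) we have $S>0$, and $\eta'(3b)>0$ for $b>0$. The right-hand side of Eq. (13) is then strictly negative at every energy. The left-hand side is a positively weighted integral of the slope $A'(b)$. The factor $b^2e^{-6\alpha b^2}$ peaks at $b=1.67\ \mathrm{GeV}^{-1}$, in the region where Ref. [1] finds a rising amplitude.

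Eq. (13) fixes the sign of an average slope, not of the slope at each point. It also provides an exact check on any numerical evaluation of the Glauber series.

## 5 The amplitude at the LHC energy

To compare the amplitude at two given points we bound it from both sides. We keep the density (3) and a common $\eta=e^{-\phi}$, with $\phi\ge0$ bounded.

### 5.1 Upper bound on $S$

Divide the nine pairs into three groups of three disjoint pairs. With indices taken modulo 3, define

$$(W_k)_i=x_{i-k}-y_{i+k},\qquad k=0,1,2.$$

Then $S=\langle F(W_0)F(W_1)F(W_2)\rangle$, where $F(W)=\prod_i\eta(b+W_i)$.

For each Cartesian component, the covariance of $(W_k)_i$ and $(W_l)_j$ equals $(\delta_{ij}-1/3)/\alpha$ if $k=l$, and $-1/2$ times this if $k\ne l$. So the $W_k$ are identically distributed four-dimensional Gaussian vectors. Their correlation matrix has the eigenvalues $0$ and $3/2$.

We use the Gaussian form of the Brascamp–Lieb inequality [14]. It states that if standard Gaussian vectors $X_k$ are jointly Gaussian, with joint covariance at most $p$ times the identity, then

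$$\Big\langle\prod_kF_k(X_k)\Big\rangle\le\prod_k\big\langle F_k(X_k)^p\big\rangle^{1/p}$$

for all measurable $F_k\ge0$. With $p=3/2$ this gives

$$S(b)\le U(b)^2,\qquad U(b)=\Big\langle\prod_{i=1}^3\eta(z_{ii})^{3/2}\Big\rangle.\tag{15}$$

Only three pairs remain in this bound.

### 5.2 Lower bound on $S$

For $w>0$, let $\langle\cdots\rangle_w$ be the average with $\alpha$ replaced by $\alpha/w$. Define

$$T=\frac\alpha w\Big(\sum_ix_i^2+\sum_jy_j^2\Big),\qquad X=\Phi+(w-1)T.$$

There are eight internal coordinates, so $S=w^4\langle e^{-X}\rangle_w$ exactly.

Let $K_n$ be the cumulants of $X$ in this average. The inequality $e^{-t}\ge1-t+t^2/2-t^3/6$ holds for all real $t$. Applying it to $t=X-K_1$ we obtain

$$S(b)\ge w^4e^{-K_1}\Big(1+\frac{K_2}2-\frac{K_3}6\Big).\tag{16}$$

For the eikonal (1) these cumulants are elementary Gaussian integrals.

### 5.3 Comparison of $b=0$ and $b=2\ \mathrm{GeV}^{-1}$

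Ref. [1] takes $\sqrt s=15$ TeV for the LHC. At this energy Eq. (2) gives $\lambda=1.3046$ and $\alpha R^2=0.4460$.

At fixed $\alpha$ and $b$, the function $S$ decreases with $\lambda$ and with $R$. We may therefore round both parameters down in Eq. (15) and up in Eq. (16). Appendix A gives $S(0)<0.1262$, and Appendix B gives $S(2\ \mathrm{GeV}^{-1})>0.1304$. This proves the following statement.

**Theorem 3.** *In the model (1)–(3), with the parameters of Ref. [1] and $\sqrt s=15$ TeV,*

$$A(0)>0.873,\qquad A(2\ \mathrm{GeV}^{-1})<0.870.\tag{17}$$

The complete amplitude thus does not rise from $b=0$ to $b=2\ \mathrm{GeV}^{-1}$, and its maximum is not at the latter point. The same holds for $G_{in}$.

## 6 Conclusion

For constituents with decreasing densities, attractive or no correlations, and absorptive interactions, the Glauber amplitude is non-increasing in $b$ to all orders. Fluctuations, parton branching and the choice among the schemes (9) do not change this. A model of hollowness must therefore contain something else, such as recoil, repulsion between constituents, a non-monotonic density, a phase, or an amplitude above the black disc limit.

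For the Gaussian three-quark model with recoil, the sum rule (13) makes the mean central slope negative at every energy. The bounds (17) exclude, at 15 TeV, the rise to $b=2\ \mathrm{GeV}^{-1}$ reported in Ref. [1].

We have not proved that the amplitude with recoil decreases at every point. In particular, a narrower dip inside $b<2\ \mathrm{GeV}^{-1}$ is not excluded by our bounds.

## Appendix A

We first give the Gaussian integral used in both appendices. In the average $\langle\cdots\rangle_w$, each Cartesian component of the vectors $z_e$, $e=(ij)$, has covariance $wC_{ee'}/(6\alpha)$. Here $C_{ee'}=4$ for identical pairs, $1$ for pairs with one common quark, and $-2$ for disjoint pairs. For any list of pairs, repetitions allowed,

$$\Big\langle\prod_{r=1}^ne^{-z_{e_r}^2/R^2}\Big\rangle_w=\frac{e^{-\beta\xi}}{\det M},\qquad M_{rr'}=\delta_{rr'}+\kappa\,C_{e_re_{r'}},\tag{A.1}$$

where

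$$\kappa=\frac w{3\alpha R^2},\qquad\xi=\frac{b^2}{R^2},\qquad\beta=\sum_{r,r'}(M^{-1})_{rr'}.$$

For the upper bound take $b=0$, $w=1$, $\lambda=1.3$ and $\alpha R^2=4/9$. Then $\eta^{3/2}=e^{-1.95u}$ with $u=e^{-z^2/R^2}\in[0,1]$.

The cubic that interpolates $e^{-1.95u}$ at $u=0$, at $u=1$ and doubly at $u=0.4$ is, to five decimals,

$$1-1.90025\,u+1.58108\,u^2-0.53856\,u^3.$$

The interpolation remainder is a positive multiple of $u(u-0.4)^2(u-1)$, so the exact cubic lies above the exponential on $[0,1]$. Rounding its coefficients upwards gives

$$e^{-1.95u}\le\sum_{n=0}^3c_nu^n,\qquad(c_0,c_1,c_2,c_3)=(1,\,-1.9,\,1.582,\,-0.538).$$

Eq. (A.1) with $\kappa=3/4$ now yields

$$U(0)\le\sum_{n_1,n_2,n_3=0}^3\frac{c_{n_1}c_{n_2}c_{n_3}}{1+3(n_1+n_2+n_3)+\frac{27}4(n_1n_2+n_1n_3+n_2n_3)}.\tag{A.2}$$

Grouping the terms by the number of non-zero indices, we write the sum as $1+3\Sigma_1+3\Sigma_2+\Sigma_3$. In lexicographic order of the sorted indices,

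$$
\begin{aligned}
\Sigma_1&=-0.475+0.226-0.0538=-0.3028,\\
\Sigma_2&=0.26255-0.25581+0.06149+0.06257-0.03013+0.00363=0.1043,\\
\Sigma_3&=-0.22674+0.36648-0.09212-0.20379+0.10405\\
&\quad-0.01339+0.03959-0.03107+0.00824-0.00074=-0.0495.
\end{aligned}
$$

Allowing for rounding, $U(0)<0.3552$. Eq. (15) then gives $S(0)<0.1262$.

## Appendix B

For the lower bound take $\lambda=1.305$, $w=1.34$ and $\alpha R^2=w/3$. Then $\kappa=1$, so $M$ is an integer matrix. At $b=2\ \mathrm{GeV}^{-1}$ we have $\xi=36/67$.

The moment $\mu_n=\langle\Phi^n\rangle_w$ is $\lambda^n$ times the sum of Eq. (A.1) over the $9^n$ ordered lists of pairs. The lists fall into the following classes, with multiplicities $m$.

| $n$ | off-diagonal entries of $C$ | $m$ | $\det M$ | $\beta$ | $m\,e^{-\beta\xi}/\det M$ |
|---|---|---|---|---|---|
| 1 | none | 9 | 5 | 1/5 | 1.61660 |
| 2 | 4 | 9 | 9 | 2/9 | 0.88745 |
| 2 | 1 | 36 | 24 | 1/3 | 1.25403 |
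| 2 | −2 | 36 | 21 | 2/3 | 1.19816 |
| 3 | 4, 4, 4 | 9 | 13 | 3/13 | 0.61157 |
| 3 | 4, 1, 1 | 108 | 43 | 15/43 | 2.08235 |
| 3 | 4, −2, −2 | 108 | 37 | 27/37 | 1.97214 |
| 3 | 1, 1, 1 | 36 | 112 | 3/7 | 0.25532 |
| 3 | 1, 1, −2 | 216 | 91 | 9/13 | 1.63629 |
| 3 | 1, −2, −2 | 216 | 88 | 12/11 | 1.36586 |
| 3 | −2, −2, −2 | 36 | 49 | 3 | 0.14657 |

Thus $\mu_1=2.10966$, $\mu_2=5.68749$ and $\mu_3=17.9354$. The cumulants of $\Phi$ are

$$k_1=\mu_1,\qquad k_2=\mu_2-\mu_1^2=1.2368,\qquad k_3=\mu_3-3\mu_1\mu_2+2\mu_1^3=0.718.$$

To include $T$, put $\delta=w-1=0.34$. Rescaling the Gaussian gives

$$\ln\langle e^{tX}\rangle_w=-4\ln(1-\delta t)+\ln\langle e^{t\Phi}\rangle_{w/(1-\delta t)}.$$

Let a prime denote $\partial/\partial\kappa$ at $\kappa=1$. Expansion in $t$ yields

$$
\begin{aligned}
K_1&=k_1+4\delta,\\
K_2&=k_2+2\delta k_1'+4\delta^2,\\
K_3&=k_3+3\delta k_2'+3\delta^2(2k_1'+k_1'')+8\delta^3.
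\end{aligned}\tag{B.1}
$$

For $n=1$ we have $\det M=1/\beta=1+4\kappa$. Therefore

$$k_1'=-\tfrac45\big(1-\tfrac\xi5\big)\mu_1=-1.50636,\qquad k_1''=\tfrac{16}{25}\big(2-\tfrac{4\xi}5+\tfrac{\xi^2}{25}\big)\mu_1=2.13558.$$

For $n=2$ and off-diagonal entry $o$, we have $\det M=a_+a_-$ and $\beta=2/a_+$, where $a_\pm=1+(4\pm o)\kappa$. The logarithmic derivatives of the three terms of $\mu_2$ are

$$-\tfrac89+\tfrac{16\xi}{81},\qquad-\tfrac{19}{12}+\tfrac{5\xi}{18},\qquad-\tfrac{32}{21}+\tfrac{4\xi}9.$$

Hence $\mu_2'=-6.8677$ and $k_2'=\mu_2'-2\mu_1k_1'=-0.5119$.

Eq. (B.1) gives $K_1=3.4697$, $K_2=0.675$ and $K_3=0.206$. In particular $K_1<3.47$, $K_2>0.67$ and $K_3<0.21$. By Eq. (16),

$$S(2\ \mathrm{GeV}^{-1})>1.34^4\,e^{-3.47}\,(1+0.335-0.035)>0.1304.$$
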